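# The monadic alternation hierarchy on one-ended groups is the analytical hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeandel and Theyssier characterised the first level of the monadic second-order (MSO) hierarchy on colourings of $\mathbb Z^2$. We characterise every higher level, on every finitely generated one-ended group: $n+1$ blocks of set quantifiers define exactly the shift-invariant sets that are $\Sigma^1_n$ in the word problem. This fails on every other infinite finitely generated group. On the plane we also strengthen their characterisation of the first level, and we study the languages of subshifts at the universal levels. From the third level on, the maximal complexity of these languages is independent of ZFC.

## 1. Introduction

Let $G$ be an infinite group with a finite symmetric generating set $S\not\ni1$. Its Cayley graph has edges $\{g,gs\}$, metric $d$, and balls $B(r)$ around $1$. The group is *one-ended* if removing finitely many vertices always leaves exactly one infinite component.

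For a finite alphabet $A$, a configuration $x\in A^G$ is a structure with domain $G$, the functions $g\mapsto gs$, and one unary predicate per colour. A formula is $\bar\Sigma_n$ if it consists of $n$ alternating blocks of set quantifiers, starting with $\exists$, followed by a first-order formula. The dual class is $\bar\Pi_n$. Thus $\bar\Sigma_1$ is existential MSO.

The shift is $(gx)(h)=x(g^{-1}h)$. A *subshift* is a closed invariant set, and an *SFT* is a subshift given by finitely many forbidden patterns. The *language* $\mathcal L(X)$ is the set of finite patterns occurring in $X$.

The symbols $\Sigma^i_n,\Pi^i_n,\Delta^i_n$ denote the lightface arithmetical and analytical classes. We enumerate $G$ in shortlex order and write $\Sigma^i_n(G)$, and so on, for these classes relativised to the word problem.

### Previous results

* Jeandel and Theyssier [JT] proved that a subset of $A^{\mathbb Z^2}$ is $\bar\Sigma_1$-definable if and only if it is a letter-to-letter projection of a *doubly marked* set. This is the set of configurations of an SFT in which a colour from $Q_0$ and a colour from $Q_1$ both occur, for given sets $Q_0,Q_1$. They also showed that languages of MSO-definable subshifts can be arbitrarily high in the arithmetical hierarchy.
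* Törmä [To] showed that, on $\mathbb Z^2$, the hierarchy with a *universal* first-order part collapses to the effectively closed subshifts.
* Pallen and Törmä [PT] treated arbitrary first-order parts on $\mathbb Z^2$. They showed that $\bar\Sigma_1$ sets are $\Sigma^0_2$ and that $\bar\Sigma_{n+1}$ sets are $\Sigma^1_n$. They classified or bounded the complexity of languages at each level. Their upper bound for languages of $\bar\Pi_n$ sets is $\Sigma^1_n$.
* For general groups, Kuske and Lohrey [KuL], completing work of Muller and Schupp, showed that the MSO theory of the Cayley graph is decidable exactly for virtually free groups.

### New results

**Theorem A.**

1. Let $G$ be one-ended and $n\ge1$. A set $X\subseteq A^G$ is $\bar\Sigma_{n+1}$-definable if and only if it is shift-invariant and $\Sigma^1_n(G)$. The same holds for $\bar\Pi_{n+1}$ and $\Pi^1_n(G)$.
2. If $G$ has more than one end, some $\Pi^0_1(G)$ subshift is not MSO-definable.

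Part 1 assumes nothing about presentations, torsion or the word problem, and $X$ need not be closed. The dividing line differs from the one for decidability, as $\mathbb Z^2*\mathbb Z$ shows.

**Corollary.** MSO and full second-order logic define the same sets of configurations on $G$ if and only if $G$ is one-ended. In that case, $n\ge 1$ blocks of relation quantifiers can be replaced by $n+1$ blocks of set quantifiers, and the monadic hierarchy is strict.

For $\mathbb Z^2$, the "only if" half of Theorem A(1) is in [PT]. I also claim no novelty for the consequences about strictness on the plane or about languages of planar $\bar\Sigma_n$ subshifts.

The next theorem strengthens the characterisation in [JT] of the first level. Call a subset $T$ of a planar SFT $Y$ *stable* if it contains every $y'\in Y$ that agrees with some $y\in T$ on infinitely many of the squares $\{p:\|p\|_\infty=r\}$.

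**Theorem B.** A subset of $A^{\mathbb Z^2}$ is $\bar\Sigma_1$-definable if and only if it is a projection of a stable, shift-invariant $\Sigma^0_2$ subset of an SFT.

So two markers can simulate every stable $\Sigma^0_2$ acceptance condition. For example, every invariant $\Sigma^0_2$ set of space-time diagrams of a radius-one cellular automaton is $\bar\Sigma_1$-definable, since the boundary of a square determines its interior.

The last theorem determines when subshifts attain the $\Sigma^1_n$ bound of [PT].

**Theorem C.** Let $G=\mathbb Z^2$.

1. Every $\bar\Pi_1$-definable subshift has a $\Delta^1_1$ language. Every $\Delta^1_1$ set of integers many-one reduces to such a language.
2. Some $\bar\Pi_2$-definable subshift has a $\Sigma^1_2$-complete language.
3. For each $n\ge3$, the existence of a $\bar\Pi_n$-definable subshift with a $\Sigma^1_n$-complete language is independent of ZFC, if ZFC is consistent.

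### Method and tools

For Theorem A, the first quantifier block wires a grid through the group, gives each vertex an address, and guesses a copy of the configuration on one row of the grid. The second block challenges the copy at a single vertex, an idea used on the plane in [To].

The difficulty is to certify an address with one block of quantifiers. We use bounded flows. A flow transmits only a sum, so addresses must be sums of weights that cancel well across every cut.

Besides standard logic and descriptive set theory, we use four results.

* **Gale's theorem** [Ga]. Let $\nu$ be an integer function on the vertices of a finite graph, and let $C\in\mathbb N$. There is an integer flow bounded by $C$ with divergence at most $\nu$ if and only if $\nu(F)\ge-C|\partial F|$ for all vertex sets $F$. The notation is explained in Section 2.
* **Sekanina's theorem** [Se]. The vertices of a connected, locally finite, one-ended graph have a bijective enumeration $h(0),h(1),\dots$ with $d(h(n),h(n+1))\le3$.
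* **Gromov's theorem**, in the form of [DW]. If $G$ is not virtually nilpotent, then $|B(r)|/r^D\to\infty$ for every $D$.
* **The Komlós bound**, proved by Guo, Fang and Lu [GFL], with an elementary proof in [KaL]. Finitely many vectors $v_i\in\mathbb R^N$ with $\|v_i\|_2\le1$ admit signs $\xi_i$ with $\|\sum_i\xi_iv_i\|_\infty\le36$.

The last two are needed only when $G$ is a torsion group.

## 2. Cuts and flows

Let $\partial F$ be the set of edges with exactly one endpoint in $F$. For $\mu:G\to\mathbb R$, put $\mu(F)=\sum_{g\in F}\mu(g)$ and
$$\|\mu\|_*=\sup\{\,|\mu(F)|/|\partial F| : F\text{ finite and nonempty}\,\}.$$
This cut condition is familiar from Block and Weinberger [BW]. Call $R\subseteq G$ *thin* if $\|1_R\|_*<\infty$. Subsets of thin sets are thin.

A *$C$-flow* is an antisymmetric integer function $\theta$ on oriented edges with $|\theta|\le C$. Its divergence is $\operatorname{div}\theta(g)=\sum_{s\in S}\theta(g,gs)$.

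**Lemma 1.** Let $\mu:G\to\mathbb Z$ and let $C\ge1$ be an integer.

(a) Suppose $G$ is one-ended, $\mu$ has finite support, $\mu(G)=0$ and $\|\mu\|_*\le C$. Then $\mu$ is the divergence of a finitely supported $C$-flow.

(b) We have $\|\mu\|_*>C$ if and only if there are a sign $\varepsilon$, a finite set $F$ and a $C$-flow $\theta$ such that:

* $\theta=C$ on every edge leaving $F$;
* $\operatorname{div}\theta\le\varepsilon\mu$ on $F$, with strict inequality at some point of $F$.

*Proof.* (a) Suppose there is no such flow, and consider a ball $B(r)$ containing the support of $\mu$. A flow in this ball with divergence at most $\mu$ would have divergence exactly $\mu$, since both sum to zero. So Gale's theorem gives $F_r\subseteq B(r)$ with $\mu(F_r)\le-C|\partial_rF_r|-1$, where $\partial_r$ is the boundary inside the ball.

Along a subsequence, $F_r$ converges pointwise to a set $F$. Eventually $\mu(F_r)=\mu(F)$, and each finite subset of $\partial F$ eventually lies in $\partial_rF_r$. Hence $\partial F$ is finite and $|\mu(F)|>C|\partial F|$. By one-endedness, $F$ or its complement is finite. The two sets have the same boundary and opposite masses, so $\|\mu\|_*>C$, a contradiction.

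(b) Given the certificate, summing over $F$ gives $C|\partial F|<\varepsilon\mu(F)$.

Conversely, choose $\varepsilon$ and an inclusion-minimal finite $F$ with $\varepsilon\mu(F)>C|\partial F|$. For $g\in F$, let $\nu(g)$ be $\varepsilon\mu(g)$ minus $C$ times the number of edges from $g$ leaving $F$. Then $\nu(F)>0$.

For nonempty $F'\subseteq F$, minimality gives $\nu(F\setminus F')\le C|\partial_FF'|$, where $\partial_F$ is the boundary inside $F$. Thus $\nu(F')\ge-C|\partial_FF'|$. Apply Gale's theorem inside $F$, and extend the flow by $C$ on edges leaving $F$ and by $0$ elsewhere. The inequality is strict somewhere because $\nu(F)>0$. ∎

A family of paths has *bounded overlap* if the number of its paths through a vertex is bounded.

**Lemma 2.** Let $G$ be one-ended and let $R$ be thin.

(a) For every injection $e:R\to R$, there is a family of simple paths from $r$ to $e(r)$, for $r\in R$, with bounded overlap.

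(b) Given infinite sets $T_r\subseteq G$, there is a family of simple paths from $r$ to a point of $T_r$, for $r\in R$, with bounded overlap.

*Proof.* Take an integer $C\ge\|1_R\|_*$. By the integral max-flow min-cut theorem, there are simple paths from all points of $R\cap B(N)$ to the complement of $B(N)$ that together use each edge at most $C$ times. A diagonal argument gives rays $P_r$ starting at the points $r\in R$ with the same edge bound. At most $C|S|$ of these rays pass through any vertex.

For (b), treat the points $r$ one at a time. Join $P_r$ to $T_r$ by a finite path that avoids all earlier joining paths. This is possible because the complement of a finite set has a cofinite component. Follow $P_r$ and then the joining path, and erase loops.

For (a), do the same with $T_r=P_{e(r)}$, and then return along $P_{e(r)}$. Each ray serves at most two paths, so the overlap is at most $2C|S|+1$. ∎

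## 3. Addresses in groups of fast growth

**Proposition 3.** Suppose $|B(r)|\ge cr^{16}$ for some $c>0$ and all $r\ge1$. Let $h:\mathbb N\to G$ be a bijection with $d(h(n),h(n+1))\le3$, and put $U_n=\{h(0),\dots,h(n)\}$.

(a) Every geodesic ray is thin.

(b) There are bounded functions $w_1,\dots,w_k:G\to\mathbb Z$ such that $n\mapsto(w_1(U_n),\dots,w_k(U_n))$ is injective and $\sup_{n,i}\|w_i1_{U_n}\|_*<\infty$.

*Proof.* Implied constants depend only on $G$ and $S$.

**Step 1: smoothing.** We average over balls, as in [CS]. Write $(f*K)(y)=\sum_gf(g)K(g^{-1}y)$. Let $u_t$ be the uniform probability on $B(2^t)$. Put $K_0=1_{\{1\}}$ and $K_{t+1}=K_t*u_t$. Then $K_t$ is a probability supported in $B(2^t)$, and $\|K_t\|_\infty=O(2^{-16t})$.

For finite $F$ we have $|F\triangle Fs|\le2|\partial F|$ for $s\in S$, and hence $|F\triangle Fg|\le2d(1,g)|\partial F|$. Therefore, for bounded $f$,
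$$|f(F)-(f*u_t)(F)|\le2^{t+1}\|f\|_\infty|\partial F|.$$
Taking $f=\mu*K_t$ and telescoping gives, for bounded $\mu$,
$$\|\mu\|_*\le\sum_{t\ge0}2^{t+1}\|\mu*K_t\|_\infty.\tag{1}$$
Indeed, if the right side is finite, then $(\mu*K_t)(F)\to0$.

A geodesic ray $R$ has at most $2^{t+1}+1$ points in any ball of radius $2^t$. So $\|1_R*K_t\|_\infty=O(2^{-15t})$, and (a) follows.

**Step 2: separation for arbitrary signs.** This is a signed version of Assouad's embedding [As]. For $j,i\ge0$, define on $\mathbb Z$ the tent function
$$\tau_{j,i}(n)=2^{j/8}\max(0,\,1-|2^{-j}n-i|).$$
Given any signs $\xi_{j,i}$, and residues $a$ modulo $64$ and $b$ modulo $8$, put
$$\psi_{j,b}=\sum_{i\equiv b\ (8)}\xi_{j,i}\tau_{j,i},\qquad \Psi_{a,b}(n)=\sum_{j\equiv a\ (64)}\bigl(\psi_{j,b}(n)-\psi_{j,b}(-1)\bigr).$$
The tents in $\psi_{j,b}$ have disjoint supports. So $|\psi_{j,b}|\le2^{j/8}$, and $\psi_{j,b}$ is $2^{-7j/8}$-Lipschitz. In particular, $\Psi_{a,b}$ is well defined and Lipschitz.

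Let $n\ne n'$ be in $\mathbb N$. If $|n-n'|=1$, take $j=0$. Otherwise take $j$ with $2^{j+1}\le|n-n'|<2^{j+2}$. Let $i$ be an integer nearest to $2^{-j}n$. In both cases $1\le|2^{-j}n'-i|\le5$. For $a\equiv j$ and $b\equiv i$ we get
$$|\psi_{j,b}(n)|\ge\tfrac12\, 2^{j/8},\qquad\psi_{j,b}(n')=0.$$
The other levels contribute to $\Psi_{a,b}(n)-\Psi_{a,b}(n')$ at most
$$\sum_{l\ge1}\left(2\cdot2^{(j-64l)/8}+2^{j+2}\,2^{-7(j+64l)/8}\right)\le\tfrac6{255}\,2^{j/8}$$
in absolute value. Hence $|\Psi_{a,b}(n)-\Psi_{a,b}(n')|\ge1/4$, and the integer functions $\lfloor4\Psi_{a,b}\rfloor$ separate the points of $\mathbb N$.

For $f:\mathbb Z\to\mathbb R$, define $\nabla f:G\to\mathbb R$ by $\nabla f(h(n))=f(n)-f(n-1)$. Our $512$ weights are
$$w_{a,b}=\nabla\lfloor4\Psi_{a,b}\rfloor.$$
They are bounded, and $w_{a,b}(U_n)=\lfloor4\Psi_{a,b}(n)\rfloor$. So injectivity holds for every choice of signs.

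**Step 3: choosing the signs.** Fix $j$ and $b$. We find signs such that
$$\sup_n\|1_{U_n}\nabla\psi_{j,b}\|_*=O(2^{-j/8}).\tag{2}$$
For $i\equiv b$, put $\mu_i=\nabla\tau_{j,i}$. Then $\|\mu_i\|_1\le2\cdot2^{j/8}$ and $\|\mu_i\|_\infty\le2^{-7j/8}$.

For $t\ge0$ and $y\in G$, list the ball $yB(2^t)$ in the order given by $h$. Consider the dyadic blocks of this list, that is, the complete blocks of positions $[l2^e,(l+1)2^e)$. Since $|B(2^t)|\le(|S|+1)^{2^t}$, there are $O(2^t)$ block sizes. Blocks of equal size are disjoint. Each set $U_n\cap yB(2^t)$ is an initial segment of the list, so it is a disjoint union of $O(2^t)$ blocks.

Define a vector $v_i$, with one coordinate for each $t$, each $y$ and each such block $I$, by
$$v_i(t,y,I)=8^t\sum_{g\in I}\mu_i(g)K_t(g^{-1}y).$$
Put $f_t=|\mu_i|*K_t$. Then $\|f_t\|_1=\|\mu_i\|_1$. Bounding a minimum by the geometric mean,
$$\|f_t\|_\infty\le\min\bigl(\|\mu_i\|_\infty,\ \|\mu_i\|_1\|K_t\|_\infty\bigr)=O(2^{-3j/8-8t}).$$
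Consequently
$$\|v_i\|_2^2\le\sum_tO(2^t)\,64^t\,\|f_t\|_1\|f_t\|_\infty=\sum_tO(2^{-j/4-t})=O(2^{-j/4}).$$

Each coordinate is nonzero for only finitely many $i$. Apply the Komlós bound to finite sets of coordinates, and use compactness of the space of sign sequences. This gives signs for which every coordinate of $\sum_i\xi_{j,i}v_i$ is $O(2^{-j/8})$. Adding up the blocks of $U_n\cap yB(2^t)$, we obtain
$$\|(1_{U_n}\nabla\psi_{j,b})*K_t\|_\infty=O(4^{-t}2^{-j/8}).$$
Now (1) gives (2).

**Step 4: rounding.** We have
$$w_{a,b}=4\sum_{j\equiv a}\nabla\psi_{j,b}+\nabla f$$
for a function $f$ with $|f|\le1$. By (2), it remains to bound $\|1_{U_n}\nabla f\|_*$.

Let $F$ be finite. If $l$ is the last point of a maximal interval of $h^{-1}(F)$, then $h(l)$ is within distance $3$ of an edge of $\partial F$. So $h^{-1}(F)\cap[0,n]$ consists of $O(|\partial F|)$ intervals. On each of them, the sum of $\nabla f$ telescopes to at most $2$ in absolute value. ∎

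## 4. Frames

In this section $G$ is one-ended. Fix integers $m\ge3$ and $k\ge1$, and put $G_m=G\times\{1,\dots,m\}$. The second coordinate is the *sheet*. A map $G_m\to G_m$ is *local* if it moves the first coordinate by distance at most $m$.

Subsets of $G_m$, local maps, integer functions with a fixed bound, and $C$-flows for fixed $C$ are all coded by finite tuples of subsets of $G$. First-order statements about them translate into first-order statements about the codes. Distinguished points are coded by singletons.

Both $\bar\Sigma_1$ and $\bar\Pi_1$ are closed under finite conjunctions and disjunctions, and $\bar\Sigma_1$ is closed under existential quantification of points and sets. Hence:

$(*)$ *If $\varphi$ is $\bar\Sigma_1$ and $\chi$ is $\bar\Pi_1$, then $\varphi\Rightarrow\chi$ remains $\bar\Pi_1$ after universal quantification of points and sets.*

A *frame* consists of data satisfying conditions (F1)–(F4) below. We check that each condition is expressed by a $\bar\Pi_1$ formula on data satisfying the earlier ones. It follows that being a frame is $\bar\Pi_1$. All formulas have the frame data as free variables.

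### Finiteness

**(F1)** *A point $z$ and a map $\sigma:G\to G$ with $d(g,\sigma g)\le3$, such that $n\mapsto\sigma^n(z)$ is a bijection $\mathbb N\to G$.*

This is expressed by Peano's axioms: $\sigma$ is injective, it omits $z$, and every $\sigma$-closed set containing $z$ is $G$.

Given (F1), finiteness is $\bar\Sigma_1$. A set is finite exactly when it lies in some $U\ne G$ with $\sigma^{-1}(U)\subseteq U$.

### A grid

Take a point $o$, sets with $o\in H\subseteq R\subseteq G$, and local maps $\alpha_1,\alpha_2$. Define partial maps $e_i:R\to R$ by setting $e_i(r)=r'$ if $(r',2)$ is the first point of $R\times\{2\}$ on the $\alpha_i$-orbit of $(r,1)$.

**(F2)** *The maps $e_1,e_2$ are total and commute, and $(a,b)\mapsto e_1^ae_2^b(o)$ is a bijection $\mathbb N^2\to R$ taking $\mathbb N\times\{0\}$ onto $H$.*

For $X,Y\subseteq R$, the statement $e_i(X)\subseteq Y$ is $\bar\Sigma_1$. It says that some $Z\subseteq G_m$ satisfies
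$$X\times\{1\}\subseteq Z,\qquad\alpha_i\bigl(Z\setminus(R\times\{2\})\bigr)\subseteq Z,\qquad Z\cap(R\times\{2\})\subseteq Y\times\{2\}.$$
Totality says that no $r\in R$ has $e_i(\{r\})\subseteq\emptyset$, so it is $\bar\Pi_1$. Given totality, $e_i(r)=r'$ is $\bar\Sigma_1$. By $(*)$, the following axioms are then $\bar\Pi_1$:

* $e_1$ and $e_2$ are injective and commute;
* $e_1(r)\ne o$ and $e_2(r)\notin H$ for $r\in R$, and $e_1(r)\in H$ for $r\in H$;
* every $X\subseteq R$ with $o\in X$, $e_1(X)\subseteq X$ and $e_2(X)\subseteq X$ equals $R$.

Condition (F2) implies these axioms. Conversely, commutation and the last axiom give surjectivity. After cancellation, a failure of injectivity gives either $o=e_1^ae_2^b(o)$ with $(a,b)\ne(0,0)$, or $e_1^a(o)=e_2^b(o)$ with $b>0$. The second axiom excludes both, and it also identifies $H$ as the bottom row.

From now on we identify $R$ with $\mathbb N^2$ and the *tape* $H$ with $\mathbb N$.

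**Lemma 4.** Every $\Sigma^0_2$ relation between points and subsets of the tape is expressed by a $\bar\Sigma_1$ formula, the same for all data satisfying (F2). Dually, every $\Pi^0_2$ relation is $\bar\Pi_1$.

*Proof.* The relation has the form "for some $l$, the machine $M$ does not halt on $(\bar X,\{l\})$". Here $M$ is a deterministic Turing machine whose one-sided tape initially holds the characteristic sequences of these sets on separate tracks.

Guess $l$, and guess a labelling of $R$ by triples of machine symbols. The label of $(a,b)$ represents cells $a-1,a,a+1$ at time $b$, including the head and its state. Cell $-1$ holds an end marker. Require that:

* the middle entries on $H$ describe the input, with the head in its initial state at $o$;
* the end marker is the first entry at $o$, and it propagates upwards;
* horizontally adjacent triples overlap correctly;
* the middle entry above each triple is the one prescribed by $M$;
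* no halting state occurs.

Each requirement is a finite conjunction of first-order statements and inclusions $e_i(X)\subseteq Y$ between unions of label classes. Such a labelling exists exactly when $M$ does not halt. ∎

### Addresses

Take a local map $\beta$ and functions $w_1,\dots,w_k:G\to\{-m,\dots,m\}$. Let $Z_p$ be the forward $\beta$-orbit of $(p,1)$, including $(p,1)$ itself, and put $\gamma_p=\{g:(g,1)\in Z_p\}$.

**(F3)** *Every $\beta$-orbit reaches a fixed point. For each $p\in G$, the fixed point in $Z_p$ has first coordinate $q_p\in H$. Moreover $\|1_H\|_*\le m$, and $\|w_i1_{\gamma_p}\|_*\le m$ for all $i$ and $p$.*

The first sentence says that every set containing the fixed points and closed under $\beta$-preimages is $G_m$. This is $\bar\Pi_1$. When it holds, $Z_p$ is the unique finite set $Z$ with
$$Z=\{(p,1)\}\cup\beta(Z\setminus\operatorname{Fix}\beta).$$
Indeed, such a set contains the orbit. Following non-fixed preimages from any of its points must lead back to $(p,1)$, since $Z$ is finite and $\beta$ has no nontrivial cycles.

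Thus "$Z=Z_p$" is $\bar\Sigma_1$. By Lemma 1(b), the failure of each norm bound is also $\bar\Sigma_1$. So (F3) is $\bar\Pi_1$ by $(*)$.

Fix a computable bijection $\langle\cdot\rangle:\mathbb N\times\mathbb Z^k\to\mathbb N$. The *address* of $p$ is
$$\iota(p)=\langle q_p,\,w_1(\gamma_p),\dots,w_k(\gamma_p)\rangle\in H.$$

**Lemma 5.** Given (F1)–(F3), the relation $\iota(p)=l$ is $\bar\Sigma_1$.

*Proof.* Let $P,N\subseteq H$ be finite. The function $\mu=w_i1_{\gamma_p}-1_P+1_N$ has finite support and $\|\mu\|_*\le3m$. If $w_i(\gamma_p)=|P|-|N|$, then Lemma 1(a) makes $\mu$ the divergence of a finitely supported $3m$-flow. The converse holds because such a divergence sums to zero.

So guess $Z_p$, finite sets $P_i,N_i\subseteq H$, and these $k$ flows. It remains to say that the sets $P_i,N_i$ are finite and that
$$l=\langle q_p,\,|P_1|-|N_1|,\dots,|P_k|-|N_k|\rangle.$$
This is a $\Sigma^0_2$ relation on the tape, so Lemma 4 applies. ∎

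**(F4)** *The map $\iota$ is injective.*

This is $\bar\Pi_1$ by Lemma 5 and $(*)$.

### Existence

**Proposition 6.** Every one-ended $G$ has a frame, for suitable $m$ and $k$.

*Proof.* Sekanina's enumeration $h$ gives (F1).

A family of simple paths with bounded overlap can be *lifted* to disjoint paths in sheets $3,\dots,m$, for large $m$. At each vertex, assign different sheets to the paths passing through it. Below, a local map fixes every point at which it is not specified.

Suppose we have an infinite thin set $R$. Identify it with $\mathbb N^2$ in any way. This determines $o,H,e_1,e_2$. Lift the paths that Lemma 2(a) provides for $e_i$. Let $\alpha_i$ lead from $(r,1)$ through the lifted path of $r$ to $(e_i(r),2)$. This gives (F2). It remains to find $R$ and the addresses.

*Case 1: $G$ has an element $\zeta$ of infinite order.* The subgroup $\langle\zeta\rangle$ has infinite index, since otherwise $G$ would have two ends. Lifting a simple ray of its Schreier graph gives a ray $1=\rho_0,\rho_1,\dots$ in $G$ whose right cosets $\langle\zeta\rangle\rho_i$ are distinct. For each $g$, the rays $(g\zeta^j\rho_i)_{i\ge0}$, $j\in\mathbb Z$, are pairwise disjoint. Each of them that starts in a finite set must leave it. Hence
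$$\|1_{g\langle\zeta\rangle}\|_*\le1\quad\text{for all }g.$$

Take $R=\langle\zeta\rangle$, and index the left cosets bijectively as $T_r$, $r\in H$. Lemma 2(b) joins each $r\in H$ to a point $g_r\in T_r$. Lift these paths. For $j\ne0$, put
$$\beta(g_r\zeta^j,1)=(g_r\zeta^{j-\operatorname{sgn}j},1).$$
From $(g_r,1)$, let $\beta$ follow the lifted path to its end above $r$, and stop there.

Take $k=1$ and $w_1(g_r\zeta^j)=\operatorname{sgn}j$. The address of $p=g_r\zeta^j$ is $\langle r,j\rangle$. Since $\gamma_p$ lies in one coset, $\|w_11_{\gamma_p}\|_*\le1$.

*Case 2: $G$ is a torsion group.* A finitely generated virtually nilpotent torsion group is finite. So Gromov's theorem shows that Proposition 3 applies. Let $R$ be a geodesic ray.

Put $\beta(h(n+1),1)=(h(n),1)$. From $(h(0),1)$, let $\beta$ follow a simple path in sheet $3$ to $(o,3)$. Then $\gamma_{h(n)}=U_n$, and we use the weights of Proposition 3(b).

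In both cases (F3) and (F4) hold once $m$ is large enough. ∎

## 5. Proof of Theorem A

### The upper bound

We follow [PT]. Definable sets are invariant, since left translations are isomorphisms of structures.

By Hanf's locality theorem [EF], a first-order sentence is equivalent on configurations to a Boolean combination of statements "the pattern $P$ occurs at least $j$ times". It therefore defines a set that is both $\Sigma^0_2(G)$ and $\Pi^0_2(G)$.

By König's lemma, the projection of an effectively closed set along Cantor space is effectively closed, uniformly and relative to any oracle. So such projections preserve $\Sigma^0_2(G)$. Hence $\bar\Sigma_1$ sets are $\Sigma^0_2(G)$, and $\bar\Pi_1$ sets are $\Pi^0_2(G)$. Adding $n$ further blocks shows that $\bar\Sigma_{n+1}$ sets are $\Sigma^1_n(G)$.

### The lower bound

Let $G$ be one-ended, and fix $m,k$ as in Proposition 6. Let $D(x)\subseteq\mathbb N$ code the table that gives, for every word $u\in S^*$, the colour $x(u)$ and whether $u=1$ in $G$. This table computes $x$ and the word problem, uniformly.

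Let $X$ be invariant and $\Sigma^1_n(G)$. By the normal form for set quantifiers,
$$x\in X\iff\exists Y_1\,\forall Y_2\cdots QY_n\ E(D(x),Y_1,\dots,Y_n),$$
where the $Y_i$ range over subsets of $\mathbb N$, and $E$ is $\Pi^0_2$ for odd $n$ and $\Sigma^0_2$ for even $n$. This follows from Kleene's normal form because being the graph of a total function is $\Pi^0_2$.

Given a frame, let $\mathrm{Copy}(f,\delta)$ be the following statement about two subsets $f,\delta$ of the tape.

1. The set $f$ codes a total function $S^*\to\mathbb N$ that sends the empty word to $\iota(o)$.
2. For all $p\in G$, $u\in S^*$ and $s\in S$: if $f(u)=\iota(p)$, then $f(us)=\iota(ps)$.
3. For all $p$ and $u$: if $f(u)=\iota(p)$, then the entry of $\delta$ at $u$ records the colour $x(p)$ and whether $p=o$.

This statement is $\bar\Pi_1$. Totality of $f$ is $\Pi^0_2$, so Lemma 4 applies to it. Each remaining clause is a finite conjunction of statements of the following kind: for all $p,l,l'$, if certain first-order conditions and address equations such as $\iota(p)=l$ and $\iota(ps)=l'$ hold, then $(f,\delta,l,l')$ satisfies a $\Pi^0_1$ relation. These are $\bar\Pi_1$ by Lemmas 4 and 5 and $(*)$.

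By induction on $u$, $\mathrm{Copy}$ forces $f(u)=\iota(ou)$, and hence $\delta=D(o^{-1}x)$. Conversely, these choices satisfy $\mathrm{Copy}$ because $\iota$ is injective.

Now consider the sentence
$$\exists\,\text{frame data}\ \exists f\,\exists\delta\,\exists Y_1\ \bigl[\mathrm{Frame}\wedge\mathrm{Copy}(f,\delta)\wedge\forall Y_2\cdots QY_n\,E(\delta,Y_1\cap H,\dots,Y_n\cap H)\bigr].$$
By Lemma 4, $E$ is $\bar\Pi_1$ for odd $n$ and $\bar\Sigma_1$ for even $n$. So the bracket is $\bar\Pi_n$, and the sentence is $\bar\Sigma_{n+1}$.

The sentence holds in $x$ exactly when $o^{-1}x\in X$ for the origin $o$ of some frame. Frames exist and $X$ is invariant, so the sentence defines $X$. Taking complements gives the statement for $\bar\Pi_{n+1}$.

### More than one end

Choose $F\subseteq G$ with finite boundary such that $F$ and $G\setminus F$ are both infinite. Each side has finitely many components, so it contains an infinite connected set. It therefore contains pairs of points at every positive distance.

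Let $X\subseteq\{0,1,2\}^G$ be defined by this rule: whenever $g\ne g'$ have colour $1$ and $h\ne h'$ have colour $2$, we have $d(g,g')=d(h,h')$. This is a $\Pi^0_1(G)$ subshift.

On each side, fix one pair of points for each distance. Let $x_{a,b}$ have colour $1$ on the pair at distance $a$ in $F$, colour $2$ on the pair at distance $b$ outside $F$, and colour $0$ elsewhere. Then $x_{a,b}\in X$ if and only if $a=b$.

View the generators as binary relations, and name the endpoints of $\partial F$ by constants. For each quantifier rank, the MSO theories of the two sides determine that of the whole configuration. This follows by combining the two Ehrenfeucht–Fraïssé strategies.

There are finitely many theories of each rank. So for each rank there are $a\ne b$ such that $x_{a,a}$ and $x_{b,a}$ satisfy the same sentences of that rank. Hence $X$ is not MSO-definable. ∎

### Proof of the Corollary

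A second-order sentence with $n$ blocks defines an invariant $\Sigma^1_n(G)$ or $\Pi^1_n(G)$ set. So Theorem A(1) applies when $G$ is one-ended.

The subshift used for part 2 is second-order definable. Indeed, $d(g,g')\le d(h,h')$ says that every connected set containing $h,h'$ admits an injection from some connected set containing $g,g'$.

For strictness, take a $\Sigma^1_n$ set $E\subseteq2^{\mathbb N}$ that is not $\Pi^1_n$ relative to any oracle. Let $g_0=1,g_1,\dots$ be the enumeration of $G$. Consider the configurations over $\{0,1,\#\}$ in which some $p$ has $x(p)=\#$ and $(x(pg_i))_{i\ge1}\in E$. They form an invariant $\Sigma^1_n(G)$ set to which $E$ reduces computably. This set is $\bar\Sigma_{n+1}$ but not $\bar\Pi_{n+1}$, and hence not $\bar\Sigma_n$. ∎

## 6. The first level on the plane: proof of Theorem B

Take coordinates relative to a point $o\in\mathbb Z^2$. Let $\ell:\mathbb Z^2\to\mathbb Z$ be linear, with kernel $\mathbb Zv$ and $\ell(v')=1$. The half-plane $\{\ell\ge0\}$ is the unique $v$-periodic set that is closed under adding $v'$ and contains $0$ but not $-v'$. These conditions are first-order.

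So a $\bar\Sigma_1$ formula can guess and verify the half-axes, quadrants and diagonal cones at $o$. The proof of Lemma 4, run on the actual quadrant, gives:

$(**)$ *Every $\Sigma^0_2$ condition on the restrictions of finitely many colourings to $H=o+(\mathbb N\times\{0\})$ is $\bar\Sigma_1$, with no frame required.*

**From stable sets to formulas.** Let $\Lambda=\{p:\|p\|_\infty\in\{1,2,4,\dots\}\}$. We first show that every $\Sigma^0_2$ condition on the restriction of a colouring $y$ to $o+\Lambda$ is $\bar\Sigma_1$.

If a set meets each coset of $\mathbb Zv$ at most once, we can *copy* a colouring of that set along $v$. To do so, guess a $v$-periodic colouring of the plane that agrees with it. Both requirements are first-order.

Guess the powers of two on $H$, and verify them by $(**)$. Copy them along diagonals to the other three half-axes, and from there along rows and columns. Intersecting with the diagonal cones identifies the top, bottom, left and right sides of the squares in $\Lambda$.

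Copy $y$ from the top sides along $(4,-1)$. The point $(i,r)$ is sent to $(i+4r,0)$. This map is injective because the intervals $[3r,5r]$, for $r=1,2,4,\dots$, are disjoint. Likewise, copy the bottom sides along $(4,1)$. Copy the right and left sides along $(-1,4)$ and $(1,4)$ to the vertical half-axis, and from there along $(1,-1)$ to $H$. The restriction of $y$ to $o+\Lambda$ is computable from the four resulting tracks on $H$, so $(**)$ proves the claim.

Now let $T$ be a stable invariant $\Sigma^0_2$ subset of an SFT $Y$. The set $E=\{y|_\Lambda:y\in T\}$ is $\Sigma^0_2$ by compactness. By stability and invariance,
$$T=\{y\in Y:\ \exists o\ \ y(o+\cdot)|_\Lambda\in E\}.$$
So $T$ and its projections are $\bar\Sigma_1$-definable.

**From formulas to stable sets.** By the theorem of [JT], it suffices to treat a doubly marked set. For $i=0,1$, add two binary layers $a_i,b_i$ to its SFT, with these local rules:

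* $a_i$ is constant on columns and nondecreasing eastwards;
* $b_i$ is constant on rows and nondecreasing northwards;
* a cell at which both $a_i$ and $b_i$ jump has its colour in $Q_i$.

Let $T$ consist of the configurations of this new SFT in which all four layers are nonconstant. It is invariant and $\Sigma^0_1$, and it projects onto the doubly marked set. It is stable because the values on infinitely many squares determine the four layers. ∎

## 7. Subshifts at the universal levels: proof of Theorem C

For a closed set $K\subseteq2^{\mathbb N}$, let $X_K\subseteq\{0,1,\#\}^{\mathbb Z^2}$ consist of the configurations in which the sequence to the right of every $\#$ belongs to $K$. This is a subshift. For a binary word $u$, we have $\#u\in\mathcal L(X_K)$ exactly when $u$ is a prefix of a member of $K$.

If $K$ is $\Pi^0_2$, then $X_K$ is $\bar\Pi_1$ by $(**)$. If $K$ is $\Pi^1_{n-1}$ with $n\ge2$, then $X_K$ is $\bar\Pi_n$ by Theorem A.

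**Part 1.** Let $X$ be a $\bar\Pi_1$ subshift. Then $X$ is $\Pi^0_2$ and $\mathcal L(X)$ is $\Sigma^1_1$. We use the classical argument for compact $\Delta^1_1$ sets [Mo, Chapter 4].

Since $X$ is closed, each $x\notin X$ contains a pattern outside $\mathcal L(X)$. This relation between $x$ and the pattern is $\Pi^1_1$. By Kreisel's selection theorem, a $\Delta^1_1$ function on the complement of $X$ selects such a pattern. Its range is $\Sigma^1_1$ and disjoint from $\mathcal L(X)$.

By $\Sigma^1_1$ separation, the range lies in a $\Delta^1_1$ set $\mathcal F$ disjoint from $\mathcal L(X)$. Forbidding $\mathcal F$ defines exactly $X$. By compactness, $\mathcal L(X)$ is $\Pi^0_1$ relative to $\mathcal F$, and hence $\Delta^1_1$.

Conversely, every $\Delta^1_1$ set many-one reduces to one of Kleene's iterated jumps $H_a$, and each singleton $\{H_a\}$ is $\Pi^0_2$ [Sa, Chapter II]. Take $K=\{H_a\}$. The two-cell pattern with $\#$ at $(0,0)$ and $1$ at $(i+1,0)$ belongs to $\mathcal L(X_K)$ exactly when $i\in H_a$.

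**Part 2.** Let $n\ge2$ and let $P\subseteq\mathbb N$ be $\Sigma^1_n$-complete. Suppose that
$$P=\{i:\exists z\ U(i,z)\},\quad U\in\Pi^1_{n-1},\quad\text{with at most one }z\in2^{\mathbb N}\text{ for each }i.\tag{3}$$
Then $K=\{0^\infty\}\cup\{0^i1z:U(i,z)\}$ is closed and $\Pi^1_{n-1}$. Also $\#0^i1\in\mathcal L(X_K)$ if and only if $i\in P$. So $X_K$ is a $\bar\Pi_n$ subshift with a $\Sigma^1_n$-complete language.

For $n=2$, (3) follows from the Novikov–Kondo–Addison theorem [Mo, 4E]: every $\Pi^1_1$ relation contains the $\Pi^1_1$ graph of a function with the same domain.

**Part 3, a model where such subshifts exist.** Assume $V=L$ and $n\ge3$. The constructible order $<_L$ on $2^{\mathbb N}$ has type $\omega_1$. For $j\ge2$, the class $\Delta^1_j$ is closed under quantifiers bounded by $<_L$ [Mo, 5A].

Write $P=\{i:\exists y\,\forall v\ Q(i,y,v)\}$ with $Q\in\Sigma^1_{n-2}$. Regard a real $v$ as a sequence of reals $(v_l)$, and put
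$$W(i,y,v)\iff\forall y'<_Ly\ \exists l\ \neg Q(i,y',v_l).$$
This relation is $\Delta^1_{n-1}$. Define $U(i,(y,v))$ by
$$\forall v'\,Q(i,y,v')\ \wedge\ W(i,y,v)\ \wedge\ \forall v'<_Lv\ \neg W(i,y,v').$$
This is $\Pi^1_{n-1}$. It says that $y$ is the least witness for $i$, and that $v$ is the least list refuting the countably many smaller candidates. So (3) holds.

**Part 3, a model where they do not exist.** Work in the extension of $L$ by the collapse $\mathrm{Col}(\omega,\omega_1^L)$. There the constructible reals form a countable set. The forcing is weakly homogeneous, so every set of integers definable without parameters is constructible [Je].

Let $X$ be a $\bar\Pi_n$ subshift with $n\ge3$. Then $\mathcal L(X)$ is constructible. Since $X$ is closed, a pattern of $\mathcal L(X)$ can be extended cell by cell to a point of $X$ computable from $\mathcal L(X)$. That point is constructible.

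Therefore a pattern $\pi$ lies outside $\mathcal L(X)$ if and only if there is a sequence $(x_l)$ of configurations such that:

* every constructible configuration is among the $x_l$;
* for every $l$, either $\pi$ does not occur in $x_l$ or $x_l\notin X$.

The first condition is $\Pi^1_2$, because constructibility is $\Sigma^1_2$. The second is $\Sigma^1_{n-1}$. So $\mathcal L(X)$ is $\Pi^1_{\max(3,n-1)}$. In particular it is $\Pi^1_n$, and it cannot be $\Sigma^1_n$-complete. ∎
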